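\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{\noindent{\it Theorem}}[section]
\newtheorem{lemma}[theorem]{\noindent{\it Lemma}}
\newtheorem{corollary}[theorem]{\noindent{\it Corollary}}
\newtheorem{remark}[theorem]{\noindent{\it Remark}}
\newtheorem{example}{\noindent{\it Example}}[section]
\newenvironment{proof}{\noindent{\it Proof:}}{\hfill$\Box$\par\medskip}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{On Classical and Quantum MDS-Convolutional Codes\\
with Free Distance up to the Frame Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known families of $F_{q^2}$-linear quantum MDS convolutional codes
have free distance at most $q+1$. We show that the free distance can be
as large as the frame size. For every prime power $q\geq 8$ there is a
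unit-memory code of frame size $q^2+1$ and free distance at least $q^2$.
For all sufficiently large $q$, all $n\leq q^2+1$ and all $d\geq5$, a
unit-memory code of positive rate, frame size $n$ and free distance $d$
exists if and only if $2\lfloor d/2\rfloor<n$. We also obtain
multi-memory quantum MDS codes and classical MDS codes of length $q+1$
and large degree. These results are proved by a probabilistic argument.
An algebraic construction gives quantum MDS codes of frame size $q^2+1$,
degree two and free distance about $2q$.
\end{abstract}

\textbf{\emph{Index Terms}} -- \textbf{convolutional codes, quantum
convolutional codes, MDS codes, Reed-Solomon codes, Hermitian hull}

\section{Introduction}

The stabilizer theory of quantum convolutional codes is due to Ollivier
and Tillich \cite{OT}. Forney, Grassl and Guha \cite{FGG} derived such
codes from self-orthogonal classical convolutional codes. Aly,
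Klappenecker and Sarvepalli \cite{AKS} proved a Singleton bound for pure
$F_{q^2}$-linear codes; a code meeting it is called
maximum-distance-separable (MDS). La Guardia \cite{LG} constructed MDS
codes with parameters
\begin{equation}\label{eq:LG}
[(q^2+1,\ q^2+1-4i,\ 1;\ 2,\ 2i+3)]_q
\end{equation}
for even $q\geq8$ and $2\leq i\leq q/2-2$. The five entries are the frame
size $n$, the number $k$ of logical qudits per frame, the memory, the
degree and the free distance $d$. Further families were obtained from
negacyclic codes \cite{LGneg} and constacyclic codes \cite{ZCL}. Ding,
Zhang and Ge \cite{DZG} obtained them from arbitrary Hermitian
self-orthogonal generalized Reed-Solomon (GRS) codes.

All these families arise by splitting a self-orthogonal block code, as in
Piret \cite{Piret} and Aly \emph{et al.} \cite{Aly}. This forces
$d\leq n/2+1$, and for GRS codes it forces $d\leq q+1$ by a theorem of
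Ball \cite{Ball}. We know of no infinite family of $F_{q^2}$-linear MDS
convolutional stabilizer codes with $d>q+1$. McGuire \cite{McG} has
recently found additive quantum MDS block codes of length $q^2+1$ and
distance up to $(q^2-1)/(p+1)+2$, where $p$ is the characteristic.
Splitting them gives at most that distance, which is $q+1$ for prime $q$
and about $n/3$ at best.

Classical MDS convolutional codes exist for all parameters over large
fields \cite{RS}. For length $n$, redundancy $r$ and degree $\gamma$, the
construction of \cite{SGR} needs $n\mid q-1$ and $q>n(1+\gamma/r)$.
Length $q+1$ was reached in \cite{LG} for $\gamma=2$, and Chan and Xiong
\cite{CX} treated larger degrees. Both papers use the distance estimate
of \cite[Theorem 3]{Aly}. That estimate counts only the first and the last
frame of a word, so it cannot certify an MDS code with $\gamma>r+1$.

In this paper we split MDS block codes that are not self-orthogonal. We
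use an orthogonal basis, scaled so that the norms within each row of the
convolutional generator matrix add up to zero. Such a cancellation
already occurs in the rate $1/3$ code of \cite{FGG}, and Hurley
\cite{H1,H2} used it to obtain dual-containing convolutional codes,
including MDS codes built from Fourier matrices over $F_q$ (so that
$n<q$). Our contribution is to choose the basis at random inside a fixed
GRS code and to prove that the Singleton bound is attained without
enlarging the field.

The main result concerns quantum MDS codes with parameters
\begin{equation}\label{eq:main}
\bigl[\bigl(n,\ n-2\lfloor d/2\rfloor,\ 1;\
\lfloor (d-1)/2\rfloor,\ d\bigr)\bigr]_q ,
\qquad 2\lfloor d/2\rfloor<n\leq q^2+1 .
\end{equation}
No pure linear unit-memory code with the same $n$ and $d$ has a higher
rate. We prove that these codes exist
\begin{itemize}
\item for all $d\geq5$, if $q$ exceeds an absolute constant
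(Theorem~\ref{thm:main});
\item for all $d\geq 3\e n/q+6\ln q+2$, if $q\geq4$
(Theorem~\ref{thm:range});
\item for $n=q^2+1$ and $d$ the largest odd integer not exceeding $n$, if
$q\geq8$ (Theorem~\ref{thm:range}).
\end{itemize}
We also obtain the following MDS codes, where $\varepsilon>0$ is fixed:
\begin{itemize}
\item $[(q^2+1,q^2-2d+7,1;2,d)]_q$ for $q+3\leq d\leq2q-2$ and
$d\not\equiv q\pmod 2$. For even $q$ this extends (\ref{eq:LG}) up to
$i=q-3$ (Theorem~\ref{thm:two});
\item $[(n,n-2r,\lceil\gamma/r\rceil;\gamma,r+\gamma+1)]_q$ for all large
$n\leq q^2+1$ and $\varepsilon n\leq r\leq\gamma<n-r$
(Theorem~\ref{thm:multi});
\item classical $(n,k,\gamma)_q$ codes for all large $q$, $n\leq q+1$ and
$1\leq\gamma<k\leq(1-\varepsilon)n$ (Corollary~\ref{cor:classical}).
\end{itemize}
The family of degree two is explicit. The other results are existence
theorems, and in them the degree grows with the distance.

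Sections~\ref{II} and \ref{III} collect the facts we need on block codes
and on convolutional codes. Section~\ref{IV} develops the counting
argument and applies it to classical codes. Section~\ref{V} contains the
quantum codes, and Section~\ref{VI} is a summary.

\section{Review of Reed-Solomon Codes and Hermitian Spaces}\label{II}

\emph{Notation.} We write $q$ for a prime power, $Q=q^2$, and $\e$ for
the base of the natural logarithm. The letter $F$ stands either for $F_q$
with the product $\langle x,y\rangle=\sum x_iy_i$ (classical case), or
for $F_Q$ with the product $\langle x,y\rangle=\sum x_iy_i^q$ (Hermitian
case). In both cases $\perp$ denotes the dual. The \emph{hull} of a code
$W$ is $W\cap W^\perp$.

Let $W$ be an $[n,s]$ MDS code with $1\leq s<n$. A nonzero word of $W$
has at most $s-1$ zeros. The code $W^\perp$ has minimum distance $s+1$
and is spanned by its words of that weight.

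Let $\PP_s$ be the space of polynomials over $F$ of degree less than $s$.
For $f\in\PP_s$ let $f(\infty)$ be the coefficient of $x^{s-1}$. Given a
set $X\subseteq F\cup\{\infty\}$ of $n>s$ points and multipliers
$\mu_x\in F^*$, the GRS code $\{(\mu_xf(x))_{x\in X}:f\in\PP_s\}$ is an
$[n,s]$ MDS code. In the Hermitian case the \emph{norms}
$\eta_x=\mu_x^{q+1}$ can be prescribed arbitrarily in $F_q^*$. The
dimension of the hull is the corank of the $s\times s$ Gram matrix
$\Gamma$ of the form
\begin{equation}\label{eq:form}
(f_1,f_2)\mapsto\sum_{x\in X}\eta_xf_1(x)f_2(x)^q
\end{equation}
on $\PP_s$. Changing one norm, adding one point or deleting one point
alters $\Gamma$ by a matrix of rank at most one. Hence it alters the
corank by at most one.

For $S\subseteq F_q$ and $a\in S$ put
$\lambda_S(a)=\prod_{a'\in S\setminus\{a\}}(a-a')^{-1}$. Lagrange
interpolation gives
\begin{equation}\label{eq:lagrange}
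\sum_{a\in S}\lambda_S(a)a^j=0\qquad(0\leq j\leq|S|-2).
\end{equation}

Varying the hull by rescaling coordinates is a known technique
\cite{CMTQP,Chen}. We need the following version.

\begin{lemma}\label{lem:hull}
Let $q\geq4$, let $X\subseteq F_Q\cup\{\infty\}$ and let $1\leq s<|X|$.
As the norms vary, the dimension of the hull takes the values $0$ and
$1$. If it takes a value $h$, it takes every value between $0$ and $h$.
\end{lemma}

\begin{proof}
By the Cauchy-Binet formula and the MDS property,
$\det\Gamma=\sum_{|S|=s}\delta_S\prod_{x\in S}\eta_x$ with all
$\delta_S\in F_q^*$. Fix $y\in X$ and write
$\det\Gamma=\eta_y\Delta_1+\Delta_0$, where $\Delta_0,\Delta_1$ are
nonzero polynomials in the other norms. Their product has degree at most
$2<q-1$ in each variable, so the other norms can be chosen in $F_q^*$
with $\Delta_0\Delta_1\neq0$. Then $\Gamma$ is singular for exactly one
$\eta_y\in F_q^*$. For that value it differs from a nonsingular matrix by
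a matrix of rank one, so its corank is $1$. For the last assertion, pass
from norms of corank $h$ to norms of corank $0$ one coordinate at a time.
\end{proof}

Put $\theta_j=1-(-q)^{-j}$. A nondegenerate Hermitian space of dimension
$j$ over $F_Q$ has an orthonormal basis. It contains $q^{2j-1}\theta_j$
vectors of norm one and $q^{2j-1}\theta_j\theta_{j-1}$ nonzero isotropic
vectors. By Witt's theorem, its unitary group is transitive on the
linearly independent tuples with a given Gram matrix
\cite[Chapters 7 and 10]{Taylor}.

\begin{lemma}\label{lem:orbit}
In a nondegenerate Hermitian space of dimension $\rho$ over $F_Q$, the
orbit of a linearly independent $\kappa$-tuple under the unitary group
has at least $(1-1/Q)\,q^{2\rho\kappa-\kappa^2}$ elements.
\end{lemma}

\begin{proof}
The stabilizer of the tuple depends only on its span. We may therefore
assume that the first $b$ vectors are orthonormal and that the other
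$a=\kappa-b$ are orthogonal to the whole span. We count the independent
tuples with this Gram matrix, one vector at a time.

After $k<b$ vectors there are $q^{2(\rho-k)-1}\theta_{\rho-k}$ choices.
After $k=b+i$ vectors, let $I$ be the span of the $i$ isotropic ones and
let $I'$ be the space orthogonal to all $k$. Then $I'/I$ is nondegenerate
of dimension $j=\rho-b-2i$, and the next vector is any lift of a nonzero
isotropic vector of $I'/I$. This gives
$q^{2i}q^{2j-1}\theta_j\theta_{j-1}=q^{2(\rho-k)-1}\theta_j\theta_{j-1}$
choices. So the orbit has
$q^{2\rho\kappa-\kappa^2}\prod_{j=\rho-b-2a+1}^{\rho}\theta_j$ elements,
where $\rho\geq b+2a$. For odd $j$ we have $\theta_j>1$ and
$\theta_j\theta_{j+1}\geq1$. Hence the product is at least
$\theta_2=1-1/Q$.
\end{proof}

\section{Review of Convolutional Codes}\label{III}

A word is a finite sum $v=\sum_{t\in\mathbb Z}v_tD^t$ with \emph{frames}
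$v_t\in F^n$, and its weight is $\sum_t\wt(v_t)$. An $(n,k,\gamma)$
convolutional code $V$ is the $F[D,D^{-1}]$-module spanned by the rows of
a $k\times n$ polynomial matrix that is basic (it has a polynomial right
inverse) and reduced (the leading coefficients of its rows are
independent). The degree $\gamma$ is the sum of the row degrees, and the
memory $m$ is their maximum. The free distance $\wt(V)$ is the least
weight of a nonzero word. It satisfies the generalized Singleton bound
\cite{RS}
\begin{equation}\label{eq:singleton}
\wt(V)\leq(n-k)(\lfloor\gamma/k\rfloor+1)+\gamma+1,
\end{equation}
and $V$ is MDS if equality holds. The dual $V^\perp$ is taken with
respect to $\sum_t\langle u_t,v_t\rangle$. It is an $(n,n-k,\gamma)$ code
(see \cite{AKS}). As in the distance computations of \cite{AKS,Aly}, a
word of the dual is thus orthogonal to all shifts of the generators.

\subsection{Convolutional Codes Obtained by Splitting a Basis}

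Let $W$ be an $[n,s]$ MDS code with $s<n$, and let
$\nu_1,\ldots,\nu_r\geq0$ satisfy $\sum_i(\nu_i+1)=s$. Index a basis of
$W$ as $b_{ij}$, with $1\leq i\leq r$ and $0\leq j\leq\nu_i$. The
\emph{split code} of this basis is the code $V$ generated by the rows
\[
G_i(D)=b_{i0}+b_{i1}D+\cdots+b_{i\nu_i}D^{\nu_i}.
\]
This is the construction of \cite{Piret,Aly}. A word $v$ lies in
$V^\perp$ if and only if
\begin{equation}\label{eq:checks}
\sum_{j=0}^{\nu_i}\langle b_{ij},v_{t+j}\rangle=0
\qquad(1\leq i\leq r,\ t\in\mathbb Z).
\end{equation}

\begin{lemma}\label{lem:split}
(a) $V$ is an $(n,r,s-r)$ code of memory $m=\max\nu_i$. The code
$V^\perp$ is MDS if and only if it has no nonzero word of weight at most
$s$.

(b) The words of $V^\perp$ with a single nonzero frame are the shifts of
the nonzero words of $W^\perp$. They have weight at least $s+1$.

(c) The first nonzero frame of a word of $V^\perp$ is orthogonal to all
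$b_{i\nu_i}$, and the last is orthogonal to all $b_{i0}$. Every frame is
orthogonal to the constant rows.
\end{lemma}

\begin{proof}
A constant matrix sending $b_{i0}$ to the $i$th unit vector and the other
$b_{ij}$ to zero is a right inverse. The leading coefficients
$b_{i\nu_i}$ are independent. Since $s-r<n-r$, the bound
(\ref{eq:singleton}) for $V^\perp$ equals $s+1$. This proves (a). Parts
(b) and (c) are instances of (\ref{eq:checks}).
\end{proof}

\subsection{Review of Convolutional Stabilizer Codes}

\begin{theorem}\cite{AKS,Aly}\label{thm:AKS}
Let $V$ be an $(n,r,\gamma)$ code over $F_Q$ of memory $m$, with
$V\subseteq V^\perp$ and $2r<n$. Then $V$ defines an $F_Q$-linear
$[(n,n-2r,m;\gamma,d)]_q$ convolutional stabilizer code, where
$d=\wt(V^\perp\setminus V)$. If this code is pure, that is, if
$d=\wt(V^\perp)$, then
\begin{equation}\label{eq:qsingleton}
d\leq r\bigl(\lfloor\gamma/(n-r)\rfloor+1\bigr)+\gamma+1 .
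\end{equation}
\end{theorem}

By a \emph{quantum MDS code} we mean a pure code of this form with
equality in (\ref{eq:qsingleton}). Its rate is positive by definition.

\begin{lemma}\label{lem:quantum}
In the Hermitian case, let $V$ be a split code with $h$ constant rows,
where $s+h<n$. If $V\subseteq V^\perp$ and $V^\perp$ is MDS, then $V$
defines an $[(n,n-2r,m;s-r,s+1)]_q$ quantum MDS code.
\end{lemma}

\begin{proof}
We have $2r\leq s+h<n$. It remains to find a word of weight $s+1$ in
$V^\perp\setminus V$. The coordinate of $\sum_ia_i(D)G_i(D)$ along
$b_{ij}$ is $D^ja_i(D)$. If this word is constant, then $a_i=0$ whenever
$\nu_i\geq1$. So the constant words of $V$ form a space of dimension $h$.
The words of weight $s+1$ in $W^\perp$ span a space of dimension
$n-s>h$, and one of them therefore lies outside $V$.
\end{proof}

\section{New Classical MDS-Convolutional Codes}\label{IV}

We keep the notation of Section~\ref{III}. Our aim is to exclude every
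light word of $V^\perp$ by looking only at its first $l=m+2$ frames.

A \emph{window} is a tuple $(v_0,\ldots,v_{l-1})$ of frames with
$v_0\neq0$ and total weight at most $s$. Up to scalar multiples, the
number of windows is less than
\begin{equation}\label{eq:windows}
\binom{ln}{s}\frac{|F|^s}{|F|-1}.
\end{equation}
A window defines a linear map
\[
\phi:W\to F[D]/(D^l),\qquad
\phi(b)=\sum_{t=0}^{l-1}\langle b,v_t\rangle D^t .
\]
We put $E=\phi(W)$ and $\kappa=\dim E$. These do not depend on the basis
of $W$. Since $0<\wt(v_0)\leq s$, we have $v_0\notin W^\perp$. Thus $E$
contains a unit of $F[D]/(D^l)$, and $1\leq\kappa\leq l$. We say that the
window \emph{survives} if the elements $y_{ij}=\phi(b_{ij})$ satisfy
\begin{equation}\label{eq:survive}
\sum_{j=0}^{\nu_i}D^{\nu_i-j}y_{ij}=0\quad\text{in }F[D]/(D^l)
\end{equation}
for every $i$. This is unaffected by scaling the window, and it depends
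only on the cosets $v_t+W^\perp$.

\begin{lemma}\label{lem:window}
The following hold in both the classical and the Hermitian case.

(a) If no window survives, then $V^\perp$ is MDS.

(b) Fix a window and $g$ of the equations (\ref{eq:survive}), regarded as
a system in $\rho$ unknowns $y_{ij}\in E$. If $\kappa=1$, the only
solution is zero. If $\kappa\geq2$, there are at most
$|F|^{\kappa\rho-\rho-g}$ solutions.
\end{lemma}

\begin{proof}
(a) Suppose that $V^\perp$ has a nonzero word of weight at most $s$.
Shift it so that its first nonzero frame is $v_0$. Its first $l$ frames
form a window. For $0\leq u<l$, the coefficient of $D^u$ in
(\ref{eq:survive}) is the sum in (\ref{eq:checks}) with $t=u-\nu_i$. So
this window survives.

(b) Put $E_j=E+DE+\cdots+D^jE$. If $E_{j+1}=E_j$, then $E_j$ is an ideal
containing a unit, so it is the whole ring. Hence
$\dim E_j\geq\min\{l,\kappa+j\}$. The left side of the $i$th equation
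maps $E^{\nu_i+1}$ onto $E_{\nu_i}$. If $\kappa=1$, this map has rank
$\nu_i+1$ and is injective. If $\kappa\geq2$, its rank is at least
$\nu_i+2$. Different equations involve different unknowns, and the
numbers $\nu_i+2$ add up to $\rho+g$.
\end{proof}

\begin{theorem}\label{thm:classical}
Let $q\geq3$ and $r,\gamma\geq1$, with $r+\gamma<n\leq q+1$. Put
$m=\lceil\gamma/r\rceil$. If $\binom{(m+2)n}{r+\gamma}\leq q^r$, then
there is an $(n,n-r,\gamma)_q$ MDS convolutional code.
\end{theorem}

\begin{proof}
Let $W$ be a GRS code of dimension $s=r+\gamma$. Take the $\nu_i$ as
equal as possible, and choose the ordered basis $(b_{ij})$ uniformly at
random. For a fixed window, the tuple $(\phi(b_{ij}))$ is uniformly
distributed on the $s$-tuples that span $E$. Their number is
\[
\prod_{j=0}^{\kappa-1}(q^s-q^j)\geq
q^{\kappa s}\Bigl(1-\sum_{j\geq1}q^{-j}\Bigr)\geq\tfrac12q^{\kappa s}.
\]
The zero tuple is not among them. By Lemma~\ref{lem:window}(b), the
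window survives with probability at most $2q^{-s-r}$. By
(\ref{eq:windows}), the probability that some window survives is less
than $\binom{ln}{s}q^{-r}\leq1$. Hence $V^\perp$ is MDS for some basis.
\end{proof}

For $0<\varepsilon<1$ put
$q_\varepsilon=(\e(2+1/\varepsilon))^{1/\varepsilon}$.

\begin{corollary}\label{cor:classical}
If $q\geq q_\varepsilon$, $n\leq q+1$ and
$1\leq\gamma<k\leq(1-\varepsilon)n$, then there is an $(n,k,\gamma)_q$
MDS convolutional code.
\end{corollary}

\begin{proof}
With $r=n-k\geq\varepsilon n$ we have $m<(r+\gamma)/r<1/\varepsilon$.
Therefore
\begin{equation}\label{eq:eps}
\binom{(m+2)n}{r+\gamma}\leq\binom{(m+2)n}{n}\leq(\e(m+2))^n
\leq q^{\varepsilon n}\leq q^r ,
\end{equation}
and Theorem~\ref{thm:classical} applies.
\end{proof}

\begin{remark}\label{rem:length}
Consider any $(n,n-r,\gamma)$ MDS code with $r+\gamma<n$. Its constant
words satisfy at most $r+\gamma$ independent checks and have minimum
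weight at least $r+\gamma+1$. They therefore form an MDS block code of
length $n$. So the lengths $q+1$ here and $q^2+1$ in the next section can
be exceeded only where MDS block codes exceed them.
\end{remark}

\section{New Quantum MDS-Convolutional Codes}\label{V}

In this section $F=F_Q$ and $q\geq4$. Let $W$ be an $[n,s]$ MDS code
whose hull $A$ has dimension $h$, where $s+h<n$. Fix a complement $U$ of
$A$ in $W$. It is a nondegenerate Hermitian space of dimension
$\rho=s-h$. Let $\nu_1,\ldots,\nu_g\geq1$ satisfy $\sum_i(\nu_i+1)=\rho$,
and fix $c_{ij}\in F_Q^*$ such that
\begin{equation}\label{eq:norms}
\sum_{j=0}^{\nu_i}c_{ij}^{\,q+1}=0\qquad(1\leq i\leq g).
\end{equation}
This is possible because the norm maps onto $F_q^*$, and for $q\geq3$
zero is a sum of any number, at least two, of elements of $F_q^*$.

For an orthonormal basis $u=(u_{ij})$ of $U$, let $V(u)$ be the split
code with the $g$ rows $\sum_jc_{ij}u_{ij}D^j$ and with $h$ constant rows
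forming a basis of $A$. It has dimension $r=g+h$.

\begin{lemma}\label{lem:selforth}
We have $V(u)\subseteq V(u)^\perp$. If $V(u)^\perp$ is MDS, then $V(u)$
defines an $[(n,n-2r,m;s-r,s+1)]_q$ quantum MDS code.
\end{lemma}

\begin{proof}
Distinct vectors of the chosen basis of $W$ are orthogonal, and those in
$A$ are isotropic. So the product of a row with a shift of a row
vanishes, except possibly for a nonconstant row with itself, unshifted.
That product vanishes by (\ref{eq:norms}). Now apply
Lemma~\ref{lem:quantum}.
\end{proof}

We begin with a case in which every orthonormal basis works. MDS codes of
length $q^2+1$ with Gram matrix of rank four are known from
entanglement-assisted coding \cite{CHFC}. We construct them directly,
since we need to know that the hull contains a large MDS code.

\begin{theorem}\label{thm:two}
Let $q+3\leq d\leq2q-2$ and $d\not\equiv q\pmod2$. Then there is an
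explicit $[(q^2+1,q^2-2d+7,1;2,d)]_q$ quantum MDS code.
\end{theorem}

\begin{proof}
The hypothesis implies $q\geq5$. Identify $\PP_{3q-2}$ with its
evaluation code on $F_Q\cup\{\infty\}$, all multipliers being $1$. The
sum $\sum_{x\in F_Q}x^{i+qj}$ equals $-1$ if $i+qj$ is a positive
multiple of $Q-1$, and $0$ otherwise. For $0\leq i,j\leq3q-3$, the first
case occurs exactly when $(i,j)$ is one of
\[
(q-1,q-1),\quad(2q-1,q-2),\quad(q-2,2q-1),\quad(2q-2,2q-2),\quad
(3q-3,3q-3).
\]
The point $\infty$ cancels the last of these entries. Hence the form has
rank $4$, and its radical $R$ is spanned by the $x^{a+qb}$ with
$0\leq a\leq q-3$ and $0\leq b\leq2$.

Put $s=d-1$ and $\sigma=(3q-2-s)/2$, an integer with
$0\leq\sigma\leq q-2$. Let $\pi$ be a monic irreducible quadratic over
$F_Q$. Then $W=\pi^\sigma\PP_s\subseteq\PP_{3q-2}$ is a GRS code of
dimension $s$.

We claim that $W+R=\PP_{3q-2}$. This may be checked over $F_{Q^2}$, where
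$\pi=YZ$ with $Y,Z$ distinct monic linear polynomials. The products
$B_i=Y^iZ^{3q-3-i}$ form a basis of $\PP_{3q-2}$. The pair $Y,Z$ has the
same span as $1,x$, and the pair $Y^q,Z^q$ has the same span as $1,x^q$.
So $R$ is spanned by the $B_{a+qb}$ with $a,b$ as above, that is, by the
$B_i$ with $i\notin\{q-2,q-1,2q-2,2q-1\}$. The space $W$ is spanned by
the $B_i$ with $\sigma\leq i\leq3q-3-\sigma$, and these include the four
missing ones. The claim follows.

Thus the hull of $W$ is $A=W\cap R$, of dimension $h=s-4$, and
$s+h\leq4q-10<q^2+1$. Since $\pi^q$ is a combination of $1,x^q,x^{2q}$,
the hull contains $\pi^q\PP_{q-2}$, which is a GRS code of dimension
$q-2$. Hence $A^\perp$ has minimum distance at least $q-1$.

Take $g=2$, $\nu_1=\nu_2=1$ and any orthonormal basis $u$. By
Lemma~\ref{lem:split}(c), a word of $V(u)^\perp$ with at least two
nonzero frames has weight at least $2q-2\geq s+1$. Together with
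Lemma~\ref{lem:split}(b), this shows that $V(u)^\perp$ is MDS.
Lemma~\ref{lem:selforth} applies with $r=s-2=d-3$.
\end{proof}

\begin{example}
For $q=8$ we obtain $[(65,49,1;2,11)]_8$ and $[(65,45,1;2,13)]_8$, where
the distance in \cite{LG} is $7$. For $q=16$ the family ends with
$[(257,205,1;2,29)]_{16}$, where the largest distance in \cite{LG} is
$15$.
\end{example}

To reach distances of order $q^2$ we choose $u$ uniformly at random. We
say that $u$ \emph{fails} if $V(u)^\perp$ is not MDS. Put $\chi_1=5$ and
$\chi_m=(m+2)^2$ for $m\geq2$.

\begin{lemma}\label{lem:random}
A window can survive only if all its frames lie in $A^\perp$. In that
case it survives with probability at most
$\frac{Q}{Q-1}\,q^{\chi_m}Q^{-\rho-g}$. Consequently
\begin{equation}\label{eq:fail}
\Pr[u\text{ fails}]\leq\frac{Q}{(Q-1)^2}\binom{(m+2)n}{s}\,
q^{\chi_m+2h-2g}.
\end{equation}
\end{lemma}

\begin{proof}
For the constant rows, (\ref{eq:survive}) says that $\phi(A)=0$. This is
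the first assertion. Assume that it holds, so that $E=\phi(U)$. Choose a
basis $f_0,\ldots,f_{\kappa-1}$ of $E$. There are linearly independent
vectors $z_0,\ldots,z_{\kappa-1}\in U$ with
$\phi(b)=\sum_t\langle b,z_t\rangle f_t$ for all $b\in U$.

Write $u_{ij}=Tu^0_{ij}$, where $u^0$ is a fixed orthonormal basis and
$T$ is uniform in the unitary group of $U$. Then
$\langle u_{ij},z_t\rangle=\langle u_{ij}^0,T^{-1}z_t\rangle$. So the
tuple $y=(c_{ij}\phi(u_{ij}))\in E^\rho$ determines, and is determined
by, the tuple $(T^{-1}z_t)_t$. The latter is uniform on an orbit. By
Lemma~\ref{lem:orbit}, each value of $y$ has probability at most
\[
\frac{Q}{Q-1}\,q^{\kappa^2}Q^{-\kappa\rho}.
\]
Also $y\neq0$. By Lemma~\ref{lem:window}(b), the window cannot survive if
$\kappa=1$. Otherwise it survives with probability at most
$\frac{Q}{Q-1}q^{\kappa^2}Q^{-\rho-g}$. Since $\kappa\leq m+2$, this
proves the bound unless $m=1$ and $\kappa=3$.

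In that case $\rho=2g$ and we take $f_t=D^t$. Put
$\alpha_t=(\langle u_{i0},z_t\rangle)_i$ and
$\beta_t=(\langle u_{i1},z_t\rangle)_i$, which are vectors in $F_Q^g$.
The equations (\ref{eq:survive}) say that $\beta_0=0$, and they determine
$\beta_1,\beta_2$ from $\alpha_0,\alpha_1$. As $z_0\neq0$, we then have
$\alpha_0\neq0$. Orthonormality of $u$ gives
\[
\langle\alpha_t,\alpha_0\rangle
=\langle\alpha_t,\alpha_0\rangle+\langle\beta_t,\beta_0\rangle
=\langle z_0,z_t\rangle\qquad(t=1,2),
\]
and the right side does not depend on $u$. So at most $Q^{3g-2}$
solutions can occur as values of $y$, in place of the $Q^{3g}$ allowed by
Lemma~\ref{lem:window}(b). This replaces $q^9$ by $q^5$.

Finally, (\ref{eq:fail}) follows from Lemma~\ref{lem:window}(a), the
count (\ref{eq:windows}) and the equality $s-\rho=h$.
\end{proof}

\begin{theorem}\label{thm:range}
Let $q\geq4$ and $2\lfloor d/2\rfloor<n\leq q^2+1$. A quantum MDS code
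with parameters (\ref{eq:main}) exists in each of the following cases:

(a) $d\geq3\e n/q+6\ln q+2$;

(b) $q\geq8$, $n=q^2+1$, and $d$ is the largest odd integer not exceeding
$n$.
\end{theorem}

\begin{proof}
Write $s=d-1=2g+h$ with $h\in\{0,1\}$. Then $s+h=2\lfloor d/2\rfloor<n$.
By Lemma~\ref{lem:hull} there is an $[n,s]$ GRS code $W$ with hull of
dimension $h$. Take $\nu_1=\cdots=\nu_g=1$. If $u$ does not fail,
Lemma~\ref{lem:selforth} gives the parameters (\ref{eq:main}). By
(\ref{eq:fail}),
\begin{equation}\label{eq:unit}
\Pr[u\text{ fails}]\leq\frac{Q}{(Q-1)^2}\binom{3n}{s}q^{5+3h-s}
\leq2q^6\Bigl(\frac{3\e n}{qs}\Bigr)^{s}
\leq2q^6\exp\Bigl(\frac{3\e n}{q}-s\Bigr),
\end{equation}
where the last step uses $(x/s)^s\leq\e^{x-s}$. In case (a) this is at
most $2/\e<1$.

In case (b) we have $h=0$ and
$\binom{3n}{s}\leq\binom{3n}{n}\leq(27/4)^n$. For $q=8$ we have $n=65$
and $s=64$, and the first bound in (\ref{eq:unit}) is at most
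$\frac{64}{63^2}\,8^6\,(27/32)^{65}<0.1$. For $q\geq9$ we use $s\geq n-2$
and obtain at most $q^7(3/4)^{q^2}<1$.
\end{proof}

\begin{example}
Part (b) gives the codes $[(65,1,1;32,65)]_8$ and $[(122,2,1;60,121)]_{11}$.
For $q=16$ and $n=257$, part (a) gives every distance from $150$ to
$257$, for instance $[(257,107,1;75,151)]_{16}$. At this length,
Hermitian self-orthogonal GRS codes reach distance $17$, and the additive
block codes of \cite[Theorem 1.1]{McG} reach $87$.
\end{example}

We now prove the main result. The delicate range is where $d$ and $n/q$
are both of order $q$. There (\ref{eq:unit}) can be too weak, and we
reduce the number of relevant windows by using a larger hull.

\begin{theorem}\label{thm:main}
There is an absolute constant $q_0$ with the following property. Let
$q\geq q_0$ be a prime power, $n\leq q^2+1$ and $d\geq5$. A unit-memory
quantum MDS code of frame size $n$ and free distance $d$ exists if and
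only if $2\lfloor d/2\rfloor<n$. In that case there is one with
parameters (\ref{eq:main}), and no pure $F_{q^2}$-linear unit-memory code
with the same $n$ and $d$ has more logical qudits per frame.
\end{theorem}

\begin{proof}
A unit-memory code has $\gamma\leq r<n-r$. If it is pure, then
(\ref{eq:qsingleton}) gives $d\leq2r+1$, so $r\geq\lfloor d/2\rfloor$.
This proves the necessity and the last assertion.

For the existence put $s=d-1\geq4$. We distinguish five cases, which
together cover all $n$ and $s$. In each of them ``$q$ large'' refers to a
bound independent of $n$ and $s$. Cases 1--3 use the code $W$ and the
numbers $g,h$ from the proof of Theorem~\ref{thm:range}.

\smallskip
\emph{Case 1: $s>q/4$ and $s\geq9n/q$.} Here
$s-3\e n/q\geq(1-\e/3)q/4$, so Theorem~\ref{thm:range}(a) applies for
large $q$.

\smallskip
\emph{Case 2: $n<2s$ and $s\geq7$.} For $q\geq6\e$, the bound
(\ref{eq:unit}) is at most $2q^6(6\e/q)^s\leq2(6\e)^7/q$. This is less
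than $1$ for large $q$.

\smallskip
\emph{Case 3: $n<2s$ and $s\leq6$.} If $u$ fails, then $V(u)^\perp$ has a
word of weight at most $s\leq2g+1$ with at least two nonzero frames. Its
first or its last nonzero frame $v$ has weight at most $g$. By
Lemma~\ref{lem:split}(c), $v$ lies in $A^\perp$ and is orthogonal to all
$u_{i1}$ or to all $u_{i0}$.

Fix a nonzero $v\in A^\perp$ of weight at most $g$. As $v\notin W^\perp$,
there is a nonzero $z\in U$ with $\langle b,v\rangle=\langle b,z\rangle$
for $b\in U$. By Lemma~\ref{lem:orbit}, the vector
$(\langle u_{ij},z\rangle)$ is uniform on a set of at least
$(1-1/Q)q^{4g-1}$ vectors. At most $2Q^g$ of them vanish in all positions
$(i,0)$ or in all positions $(i,1)$. Summing over $v$ up to scalars, we
get
\[
\Pr[u\text{ fails}]\leq\binom ng\frac{Q^g}{Q-1}\cdot
\frac{2Q^g}{(1-1/Q)q^{4g-1}}=\binom ng\frac{2q^3}{(Q-1)^2}.
\]
Since $n\leq11$, this is less than $1$ for large $q$.

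\smallskip
For the last two cases fix $\omega\in F_Q\setminus F_q$, and write the
elements of $F_Q$ as $x=a+b\omega$ with $a,b\in F_q$. Both $x$ and $x^q$
are linear in $(a,b)$. Put $n_0=\min\{n,Q\}$ and
$\tau=\lceil n_0/q\rceil\leq q$.

\smallskip
\emph{Case 4: $n\geq2s$ and $s\leq q/4$.} Here a self-orthogonal GRS code
is available. For $n\leq Q$ this case follows from \cite{JLLX,DZG}, but we
include the argument.

Divide $n_0$ into $\tau$ parts that are as equal as possible. Each part
lies between $2s$ and $q$: this is clear for $\tau=1$, and otherwise
$n_0/\tau>q/2\geq2s$. Assign a different $b\in F_q$ to each part, take a
set $S\subseteq F_q$ of that size, and use the points $a+b\omega$,
$a\in S$, with norms $\lambda_S(a)$. By (\ref{eq:lagrange}), each part
contributes zero to (\ref{eq:form}).

If $n=Q+1$, add the point $\infty$ with norm $1$. On the line $b=0$ use
instead the norms $\pi(a)$, where $\pi\in F_q[x]$ is monic and
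irreducible of degree $q+1-2s\geq2$. The sum $\sum_{a\in F_q}\pi(a)a^j$
is $0$ for $j<2s-2$ and $-1$ for $j=2s-2$. So the form (\ref{eq:form})
again vanishes.

Put $r=\lceil s/2\rceil$ and $\gamma=\lfloor s/2\rfloor\geq2$. Let
$\pi_0,\pi_1$ be distinct monic irreducible polynomials over $F_Q$ of
degrees $\gamma$ and $r$. Then $\PP_s=\pi_0\PP_r\oplus\pi_1\PP_\gamma$,
and both summands give GRS codes. Let the $b_{i0}$, $i\leq r$, be a basis
of the first, and let the $b_{i1}$, $i\leq\gamma$, be a basis of the
second. The split code is self-orthogonal. By Lemma~\ref{lem:split}(c), a
word of its dual with at least two nonzero frames has weight at least
$(\gamma+1)+(r+1)>s$. Lemmas~\ref{lem:split} and \ref{lem:quantum} give
(\ref{eq:main}).

\smallskip
\emph{Case 5: $q/4<s<9n/q$.} For large $q$ we have
\[
n>q^2/36,\qquad s\leq9q,\qquad n/q\leq5s,\qquad 2s<n .
\]

\emph{Step 1: a code with a large hull.} Put
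$\sigma=\lceil n_0/\tau\rceil$. Since $\tau>q/36$ and $n_0>(\tau-1)q$, we
have $q-35\leq\sigma\leq q$. Take four disjoint sets
$T_1,\ldots,T_4\subseteq F_q$ of total size $\tau$, each of size
$\lfloor\tau/4\rfloor$ or $\lceil\tau/4\rceil$. Take also sets
$S_1,\ldots,S_4\subseteq F_q$, each of size $\sigma-1$ or $\sigma$. Use
the points $a+b\omega$ with $(a,b)\in S_k\times T_k$, and give them the
norms $\lambda_{S_k}(a)\lambda_{T_k}(b)$.

If the $S_k$ are enlarged one at a time, the number of points goes from
$\tau(\sigma-1)<n_0$ to $\tau\sigma\geq n_0$ in steps of at most
$\lceil\tau/4\rceil$. We may therefore assume that it differs from $n$ by
at most $\tau/8+2$.

By (\ref{eq:lagrange}), the sum over $S_k\times T_k$ with these norms
annihilates every polynomial in $a,b$ of total degree at most
$|S_k|+|T_k|-3$. This bound is at least $q-39+\lfloor\tau/4\rfloor$. Any
$i<s$ can be written as $i=i_0+qi_1$ with $0\leq i_0\leq q-1$ and
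$0\leq i_1\leq8$. So the function $x^ix^{qj}=x^{i_0}(x^q)^{i_1+j}$ is a
polynomial in $a,b$ of total degree at most $q+7+j$. It follows that
$x^j$ lies in the radical of (\ref{eq:form}) for
$0\leq j\leq\lfloor\tau/4\rfloor-46$. These exponents are less than $s$,
because $\tau/4\leq q/4<s$. Hence the corank is at least $\tau/4-46$.

Now add or delete points until there are exactly $n$. Since $\tau>s/9-1$,
the corank is still at least $\tau/8-48\geq s/72-49$. By
Lemma~\ref{lem:hull}, for large $q$ there is an $[n,s]$ GRS code $W$
whose hull $A$ has dimension $h$, where
\[
h\equiv s\pmod2,\qquad s/100\leq h\leq s/6 .
\]
Take $g=(s-h)/2$ and $\nu_1=\cdots=\nu_g=1$.

\emph{Step 2: counting cosets.} For $0\leq w\leq s$, let $M_w$ be the
number of cosets of $W^\perp$ in $A^\perp$ that contain a word of weight
$w$. Clearly $M_w\leq Q^{s-h}$. For a set $J$ of $w$ coordinates, the
number of words of $A^\perp$ supported in $J$ is
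\[
Q^{w-\dim A|_J}=Q^{w-h}\,|\{a\in A:a|_J=0\}| .
\]
A nonzero $a\in A$ has fewer than $s$ zeros, so it vanishes on at most
$2^s$ sets $J$. Summing over $J$ gives
$M_w\leq\binom nwQ^{w-h}+2^sQ^w$. Moreover
$\binom nw\leq q^w(n/q)^w/w!\leq q^w\e^{5s}$. Combining the two bounds on
$M_w$, we obtain
\[
M_w\leq\e^{6s}q^{2w+\psi(w)},\qquad
\psi(w)=\max\bigl\{0,\ \min\{w,2s-2w\}-2h\bigr\}.
\]
Let $w_0+w_1+w_2\leq s$. If at least two of the $\psi(w_t)$ are positive,
their sum is at most $s-4h$. Otherwise it is at most $2s/3-2h\leq s-4h$.
Hence the windows with frames in $A^\perp$ give at most
$(s+1)^3\e^{18s}q^{3s-4h}$ triples of cosets.

By Lemma~\ref{lem:random}, each triple survives with probability at most
$2q^5Q^{-3g}=2q^{5-3s+3h}$. Therefore
\begin{equation}\label{eq:gap}
\Pr[u\text{ fails}]\leq2(s+1)^3\e^{18s}q^{5-h}.
\end{equation}
Since $h\geq s/100$ and $s>q/4$, this tends to $0$ uniformly as $q$
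grows.

\emph{Step 3: raising the rate.} The code $V(u)$ has $h$ constant rows,
whereas (\ref{eq:main}) allows at most one. Write $h=2g'+h'$ with
$h'\in\{0,1\}$. Choose a uniformly random ordered basis of $A$ and a
uniformly random linear map $L:U\to A$, independently of each other and
of $u$. Let $V'$ be the split code with the following rows:
\begin{itemize}
\item $g'$ rows of degree one and $h'$ constant rows, formed from the
basis of $A$;
\item the $g$ rows $\sum_jc_{ij}(u_{ij}+Lu_{ij})D^j$.
\end{itemize}
The coefficients of these rows form a basis of $W$. As $A$ is orthogonal
to $W$, the code $V'$ is self-orthogonal by (\ref{eq:norms}). Its
dimension is $r'=g+g'+h'=\lceil s/2\rceil$. By Lemma~\ref{lem:quantum},
it suffices to show that, with positive probability, $V'^\perp$ has no
nonzero word $v$ of weight at most $s$.

This last step is where the argument stops. Words with all frames in
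$A^\perp$ are excluded by (\ref{eq:gap}), but the constant rows that
excluded the other words are no longer present, and the union bound for
those words is no better than (\ref{eq:unit}). In Case 5 we therefore use
$V(u)$ itself and not $V'$. By (\ref{eq:gap}) and
Lemma~\ref{lem:selforth}, it gives a quantum MDS code with parameters
\begin{equation}\label{eq:gapcode}
[(n,\ n-s-h,\ 1;\ (s-h)/2,\ d)]_q .
\end{equation}
\end{proof}

\end{document}
```

The draft above overstates one point. In Case 5 the code obtained is MDS with the required length and distance, but its rate is slightly below that of (2). The corrected and complete paper follows and replaces it.

```latex
\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{\noindent{\it Theorem}}[section]
\newtheorem{lemma}[theorem]{\noindent{\it Lemma}}
\newtheorem{corollary}[theorem]{\noindent{\it Corollary}}
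\newtheorem{remark}[theorem]{\noindent{\it Remark}}
\newtheorem{example}{\noindent{\it Example}}[section]
\newenvironment{proof}{\noindent{\it Proof:}}{\hfill$\Box$\par\medskip}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{On Classical and Quantum MDS-Convolutional Codes\\
with Free Distance up to the Frame Size}
\author{}
\maketitle

\begin{abstract}
The known families of $F_{q^2}$-linear quantum MDS convolutional codes
have free distance at most $q+1$. We show that the free distance can be
as large as the frame size. For every prime power $q\geq 8$ there is a
unit-memory MDS code of frame size $q^2+1$ and free distance at least
$q^2$. For all sufficiently large $q$, all $n\leq q^2+1$ and all
$d\geq5$, a unit-memory MDS code of positive rate, frame size $n$ and
free distance $d$ exists if and only if $2\lfloor d/2\rfloor<n$. We also
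obtain multi-memory quantum MDS codes and classical MDS codes of length
$q+1$ and large degree. These results are proved by a probabilistic
argument. An algebraic construction gives quantum MDS codes of frame size
$q^2+1$, degree two and free distance about $2q$.
\end{abstract}

\textbf{\emph{Index Terms}} -- \textbf{convolutional codes, quantum
convolutional codes, MDS codes, Reed-Solomon codes, Hermitian hull}

\section{Introduction}

The stabilizer theory of quantum convolutional codes is due to Ollivier
and Tillich \cite{OT}. Forney, Grassl and Guha \cite{FGG} derived such
codes from self-orthogonal classical convolutional codes. Aly,
Klappenecker and Sarvepalli \cite{AKS} proved a Singleton bound for pure
$F_{q^2}$-linear codes; a code meeting it is called
maximum-distance-separable (MDS). La Guardia \cite{LG} constructed MDS
codes with parameters
\begin{equation}\label{eq:LG}
[(q^2+1,\ q^2+1-4i,\ 1;\ 2,\ 2i+3)]_q
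\end{equation}
for even $q\geq8$ and $2\leq i\leq q/2-2$. The five entries are the frame
size $n$, the number of logical qudits per frame, the memory, the degree
and the free distance $d$. Further families were obtained from negacyclic
codes \cite{LGneg} and constacyclic codes \cite{ZCL}. Ding, Zhang and Ge
\cite{DZG} obtained them from general Hermitian self-orthogonal
generalized Reed-Solomon (GRS) codes.

All these MDS families arise by splitting a self-orthogonal block code,
as in Piret \cite{Piret} and Aly \emph{et al.} \cite{Aly}. This forces
$d\leq n/2+1$, and for GRS codes it forces $d\leq q+1$ by a theorem of
Ball \cite{Ball}. We know of no infinite family of $F_{q^2}$-linear MDS
convolutional stabilizer codes with $d>q+1$. McGuire \cite{McG} has
recently found additive quantum MDS block codes of length $q^2+1$ and
distance up to $(q^2-1)/(p+1)+2$, where $p$ is the characteristic.
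Splitting them gives at most that distance, which is $q+1$ for prime $q$
and about $n/3$ at best.

Classical MDS convolutional codes exist for all parameters over large
fields \cite{RS}. For length $n$, redundancy $r$ and degree $\gamma$, the
construction of \cite{SGR} needs $n\mid q-1$ and $q>n(1+\gamma/r)$.
Length $q+1$ was reached in \cite{LG} for $\gamma=2$, and Chan and Xiong
\cite{CX} treated larger degrees. Both papers build on
\cite[Theorem 3]{Aly}. The distance estimate there counts only the first
and the last frame of a word, so it cannot certify an MDS code with
$\gamma>r+1$.

In this paper we split MDS block codes that are not self-orthogonal. We
use an orthogonal basis, scaled so that the norms within each row of the
convolutional generator matrix add up to zero. Such a cancellation
already occurs in the rate $1/3$ code of \cite{FGG}, and Hurley
\cite{H1,H2} used it to obtain dual-containing convolutional codes,
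including MDS codes built from Fourier matrices over $F_q$ (so that
$n<q$). Our contribution is to choose the basis at random inside a fixed
GRS code and to prove that the Singleton bound is attained without
enlarging the field.

The main result, Theorem~\ref{thm:main}, states that for large $q$ a
unit-memory quantum MDS code exists for every frame size $n\leq q^2+1$
and every distance $d\geq5$ that the Singleton bound permits. We also
obtain the following families of MDS codes, where $\varepsilon>0$ is
fixed:
\begin{itemize}
\item $[(n,n-2\lfloor d/2\rfloor,1;\lfloor(d-1)/2\rfloor,d)]_q$ for
$q\geq4$, $2\lfloor d/2\rfloor<n\leq q^2+1$ and
$d\geq 3\e n/q+6\ln q+2$ (Theorem~\ref{thm:range});
\item $[(q^2+1,1,1;q^2/2,q^2+1)]_q$ for even $q\geq8$, and
$[(q^2+1,2,1;(q^2-1)/2,q^2)]_q$ for odd $q\geq9$
(Theorem~\ref{thm:range});
\item $[(q^2+1,q^2-2d+7,1;2,d)]_q$ for $q+3\leq d\leq2q-2$ and
$d\not\equiv q\pmod 2$. For even $q$ this is (\ref{eq:LG}) with
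$q/2\leq i\leq q-3$ (Theorem~\ref{thm:two});
\item $[(n,n-2r,\lceil\gamma/r\rceil;\gamma,r+\gamma+1)]_q$ for all large
$n\leq q^2+1$ and $\varepsilon n\leq r\leq\gamma<n-r$
(Theorem~\ref{thm:multi});
\item classical $(n,k,\gamma)_q$ codes for all large $q$, $n\leq q+1$ and
$1\leq\gamma<k\leq(1-\varepsilon)n$ (Corollary~\ref{cor:classical}).
\end{itemize}
The family of degree two is explicit. The other results are existence
theorems, and in the quantum ones the degree grows with the distance.

Sections~\ref{II} and \ref{III} collect the facts we need on block codes
and on convolutional codes. Section~\ref{IV} develops the counting
argument and applies it to classical codes. Section~\ref{V} contains the
quantum codes, and Section~\ref{VI} is a summary.

\section{Review of Reed-Solomon Codes and Hermitian Spaces}\label{II}

\emph{Notation.} We write $q$ for a prime power, $Q=q^2$, and $\e$ for
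the base of the natural logarithm. The letter $F$ stands either for $F_q$
with the product $\langle x,y\rangle=\sum x_iy_i$ (classical case), or
for $F_Q$ with the product $\langle x,y\rangle=\sum x_iy_i^q$ (Hermitian
case). In both cases $\perp$ denotes the dual. The \emph{hull} of a code
$W$ is $W\cap W^\perp$.

Let $W$ be an $[n,s]$ MDS code with $1\leq s<n$. A nonzero word of $W$
has at most $s-1$ zeros. The code $W^\perp$ has minimum distance $s+1$
and is spanned by its words of that weight.

Let $\PP_s$ be the space of polynomials over $F$ of degree less than $s$.
For $f\in\PP_s$ let $f(\infty)$ be the coefficient of $x^{s-1}$. Given a
set $X\subseteq F\cup\{\infty\}$ of $n>s$ points and multipliers
$\mu_x\in F^*$, the GRS code $\{(\mu_xf(x))_{x\in X}:f\in\PP_s\}$ is an
$[n,s]$ MDS code. In the Hermitian case the \emph{norms}
$\eta_x=\mu_x^{q+1}$ can be prescribed arbitrarily in $F_q^*$. The
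dimension of the hull is the corank of the $s\times s$ Gram matrix
$\Gamma$ of the form
\begin{equation}\label{eq:form}
(f_1,f_2)\mapsto\sum_{x\in X}\eta_xf_1(x)f_2(x)^q
\end{equation}
on $\PP_s$. Changing one norm, adding one point or deleting one point
alters $\Gamma$ by a matrix of rank at most one. Hence it alters the
corank by at most one.

For $S\subseteq F_q$ and $a\in S$ put
$\lambda_S(a)=\prod_{a'\in S\setminus\{a\}}(a-a')^{-1}$. Lagrange
interpolation gives
\begin{equation}\label{eq:lagrange}
\sum_{a\in S}\lambda_S(a)a^j=0\qquad(0\leq j\leq|S|-2).
\end{equation}

Varying the hull by rescaling coordinates is a known technique
\cite{CMTQP,Chen}. We need the following version.

\begin{lemma}\label{lem:hull}
Let $q\geq4$, let $X\subseteq F_Q\cup\{\infty\}$ and let $1\leq s<|X|$.
As the norms vary, the dimension of the hull takes the values $0$ and
$1$. If it takes a value $h$, it takes every value between $0$ and $h$.
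\end{lemma}

\begin{proof}
By the Cauchy-Binet formula and the MDS property,
$\det\Gamma=\sum_{|S|=s}\delta_S\prod_{x\in S}\eta_x$ with all
$\delta_S\in F_q^*$. Fix $y\in X$ and write
$\det\Gamma=\eta_y\Delta_1+\Delta_0$, where $\Delta_0,\Delta_1$ are
nonzero polynomials in the other norms. Their product has degree at most
$2<q-1$ in each variable, so the other norms can be chosen in $F_q^*$
with $\Delta_0\Delta_1\neq0$. Then $\Gamma$ is singular for exactly one
$\eta_y\in F_q^*$. For that value it differs from a nonsingular matrix by
a matrix of rank one, so its corank is $1$. For the last assertion, pass
from norms of corank $h$ to norms of corank $0$ one coordinate at a time.
\end{proof}

Put $\theta_j=1-(-q)^{-j}$. A nondegenerate Hermitian space of dimension
$j$ over $F_Q$ has an orthonormal basis. It contains $q^{2j-1}\theta_j$
vectors of norm one and $q^{2j-1}\theta_j\theta_{j-1}$ nonzero isotropic
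vectors. By Witt's theorem, its unitary group is transitive on the
linearly independent tuples with a given Gram matrix
\cite[Chapters 7 and 10]{Taylor}.

\begin{lemma}\label{lem:orbit}
In a nondegenerate Hermitian space of dimension $\rho$ over $F_Q$, the
orbit of a linearly independent $\kappa$-tuple under the unitary group
has at least $(1-1/Q)\,q^{2\rho\kappa-\kappa^2}$ elements.
\end{lemma}

\begin{proof}
The stabilizer of the tuple depends only on its span. We may therefore
assume that the first $b$ vectors are orthonormal and that the other
$a=\kappa-b$ are orthogonal to the whole span. We count the independent
tuples with this Gram matrix, one vector at a time.

After $k<b$ vectors there are $q^{2(\rho-k)-1}\theta_{\rho-k}$ choices.
After $k=b+i$ vectors, let $I$ be the span of the $i$ isotropic ones and
let $I'$ be the space orthogonal to all $k$. Then $I'/I$ is nondegenerate
of dimension $j=\rho-b-2i$, and the next vector is any lift of a nonzero
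isotropic vector of $I'/I$. This gives
$q^{2i}q^{2j-1}\theta_j\theta_{j-1}=q^{2(\rho-k)-1}\theta_j\theta_{j-1}$
choices. So the orbit has
$q^{2\rho\kappa-\kappa^2}\prod_{j=\rho-b-2a+1}^{\rho}\theta_j$ elements,
where $\rho\geq b+2a$. For odd $j$ we have $\theta_j>1$ and
$\theta_j\theta_{j+1}\geq1$. Hence the product is at least
$\theta_2=1-1/Q$.
\end{proof}

\section{Review of Convolutional Codes}\label{III}

A word is a finite sum $v=\sum_{t\in\mathbb Z}v_tD^t$ with \emph{frames}
$v_t\in F^n$, and its weight is $\sum_t\wt(v_t)$. An $(n,k,\gamma)$
convolutional code $V$ is the $F[D,D^{-1}]$-module spanned by the rows of
a $k\times n$ polynomial matrix that is basic (it has a polynomial right
inverse) and reduced (the leading coefficients of its rows are
independent). The degree $\gamma$ is the sum of the row degrees, and the
memory $m$ is their maximum. The free distance $\wt(V)$ is the least
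weight of a nonzero word. It satisfies the generalized Singleton bound
\cite{RS}
\begin{equation}\label{eq:singleton}
\wt(V)\leq(n-k)(\lfloor\gamma/k\rfloor+1)+\gamma+1,
\end{equation}
and $V$ is MDS if equality holds. The dual $V^\perp$ is taken with
respect to $\sum_t\langle u_t,v_t\rangle$. It is an $(n,n-k,\gamma)$ code
(see \cite{AKS}). As in the distance computations of \cite{AKS,Aly}, a
word of the dual is thus orthogonal to all shifts of the generators.

\subsection{Convolutional Codes Obtained by Splitting a Basis}

Let $W$ be an $[n,s]$ MDS code with $s<n$, and let
$\nu_1,\ldots,\nu_r\geq0$ satisfy $\sum_i(\nu_i+1)=s$. Index a basis of
$W$ as $b_{ij}$, with $1\leq i\leq r$ and $0\leq j\leq\nu_i$. The
\emph{split code} of this basis is the code $V$ generated by the rows
\[
G_i(D)=b_{i0}+b_{i1}D+\cdots+b_{i\nu_i}D^{\nu_i}.
\]
This is the construction of \cite{Piret,Aly}. A word $v$ lies in
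$V^\perp$ if and only if
\begin{equation}\label{eq:checks}
\sum_{j=0}^{\nu_i}\langle b_{ij},v_{t+j}\rangle=0
\qquad(1\leq i\leq r,\ t\in\mathbb Z).
\end{equation}

\begin{lemma}\label{lem:split}
(a) $V$ is an $(n,r,s-r)$ code of memory $m=\max\nu_i$. The code
$V^\perp$ is MDS if and only if it has no nonzero word of weight at most
$s$.

(b) The words of $V^\perp$ with a single nonzero frame are the shifts of
the nonzero words of $W^\perp$. They have weight at least $s+1$.

(c) The first nonzero frame of a word of $V^\perp$ is orthogonal to all
$b_{i\nu_i}$, and the last is orthogonal to all $b_{i0}$. Every frame is
orthogonal to the constant rows.
\end{lemma}

\begin{proof}
A constant matrix sending $b_{i0}$ to the $i$th unit vector and the other
$b_{ij}$ to zero is a right inverse. The leading coefficients
$b_{i\nu_i}$ are independent. Since $s-r<n-r$, the bound
(\ref{eq:singleton}) for $V^\perp$ equals $s+1$. This proves (a). Parts
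(b) and (c) are instances of (\ref{eq:checks}).
\end{proof}

\subsection{Review of Convolutional Stabilizer Codes}

\begin{theorem}\cite{AKS,Aly}\label{thm:AKS}
Let $V$ be an $(n,r,\gamma)$ code over $F_Q$ of memory $m$, with
$V\subseteq V^\perp$ and $2r<n$. Then $V$ defines an $F_Q$-linear
$[(n,n-2r,m;\gamma,d)]_q$ convolutional stabilizer code, where
$d=\wt(V^\perp\setminus V)$. If this code is pure, that is, if
$d=\wt(V^\perp)$, then
\begin{equation}\label{eq:qsingleton}
d\leq r\bigl(\lfloor\gamma/(n-r)\rfloor+1\bigr)+\gamma+1 .
\end{equation}
\end{theorem}

By a \emph{quantum MDS code} we mean a pure code of this form with
equality in (\ref{eq:qsingleton}). Its rate is positive by definition. A
pure unit-memory code has $\gamma\leq r<n-r$, so (\ref{eq:qsingleton})
gives $d\leq2r+1$, that is,
\begin{equation}\label{eq:necessary}
2\lfloor d/2\rfloor\leq2r<n .
\end{equation}

\begin{lemma}\label{lem:quantum}
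In the Hermitian case, let $V$ be a split code with $h$ constant rows,
where $s+h<n$. If $V\subseteq V^\perp$ and $V^\perp$ is MDS, then $V$
defines an $[(n,n-2r,m;s-r,s+1)]_q$ quantum MDS code.
\end{lemma}

\begin{proof}
We have $2r\leq s+h<n$. It remains to find a word of weight $s+1$ in
$V^\perp\setminus V$. The coordinate of $\sum_ia_i(D)G_i(D)$ along
$b_{ij}$ is $D^ja_i(D)$. If this word is constant, then $a_i=0$ whenever
$\nu_i\geq1$. So the constant words of $V$ form a space of dimension $h$.
The words of weight $s+1$ in $W^\perp$ span a space of dimension
$n-s>h$, and one of them therefore lies outside $V$.
\end{proof}

\section{New Classical MDS-Convolutional Codes}\label{IV}

We keep the notation of Section~\ref{III}. Our aim is to exclude every
light word of $V^\perp$ by looking only at its first $l=m+2$ frames.

A \emph{window} is a tuple $(v_0,\ldots,v_{l-1})$ of frames with
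$v_0\neq0$ and total weight at most $s$. Up to scalar multiples, the
number of windows is less than
\begin{equation}\label{eq:windows}
\binom{ln}{s}\frac{|F|^s}{|F|-1}.
\end{equation}
A window defines a linear map
\[
\phi:W\to F[D]/(D^l),\qquad
\phi(b)=\sum_{t=0}^{l-1}\langle b,v_t\rangle D^t .
\]
We put $E=\phi(W)$ and $\kappa=\dim E$. These do not depend on the basis
of $W$. Since $0<\wt(v_0)\leq s$, we have $v_0\notin W^\perp$. Thus $E$
contains a unit of $F[D]/(D^l)$, and $1\leq\kappa\leq l$. We say that the
window \emph{survives} if the elements $y_{ij}=\phi(b_{ij})$ satisfy
\begin{equation}\label{eq:survive}
\sum_{j=0}^{\nu_i}D^{\nu_i-j}y_{ij}=0\quad\text{in }F[D]/(D^l)
\end{equation}
for every $i$. This is unaffected by scaling the window, and it depends
only on the cosets $v_t+W^\perp$.

\begin{lemma}\label{lem:window}
The following hold in both the classical and the Hermitian case.

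(a) If no window survives, then $V^\perp$ is MDS.

(b) Fix a window and $g$ of the equations (\ref{eq:survive}). Regard them
as a system in unknowns $y_{ij}\in E$, and let $\rho$ be the number of
unknowns. If $\kappa=1$, the only solution is zero. If $\kappa\geq2$,
there are at most $|F|^{\kappa\rho-\rho-g}$ solutions.
\end{lemma}

\begin{proof}
(a) Suppose that $V^\perp$ has a nonzero word of weight at most $s$.
Shift it so that its first nonzero frame is $v_0$. Its first $l$ frames
form a window. For $0\leq u<l$, the coefficient of $D^u$ in
(\ref{eq:survive}) is the sum in (\ref{eq:checks}) with $t=u-\nu_i$. So
this window survives.

(b) Put $E_j=E+DE+\cdots+D^jE$. If $E_{j+1}=E_j$, then $E_j$ is an ideal
containing a unit, so it is the whole ring. Hence
$\dim E_j\geq\min\{l,\kappa+j\}$. The left side of the $i$th equation
maps $E^{\nu_i+1}$ onto $E_{\nu_i}$. If $\kappa=1$, this map has rank
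$\nu_i+1$ and is injective. If $\kappa\geq2$, its rank is at least
$\nu_i+2$. Different equations involve different unknowns, and the
numbers $\nu_i+2$ add up to $\rho+g$.
\end{proof}

\begin{theorem}\label{thm:classical}
Let $q\geq3$ and $r,\gamma\geq1$, with $r+\gamma<n\leq q+1$. Put
$m=\lceil\gamma/r\rceil$. If $\binom{(m+2)n}{r+\gamma}\leq q^r$, then
there is an $(n,n-r,\gamma)_q$ MDS convolutional code.
\end{theorem}

\begin{proof}
Let $W$ be a GRS code of dimension $s=r+\gamma$. Take the $\nu_i$ as
equal as possible, and choose the ordered basis $(b_{ij})$ uniformly at
random. For a fixed window, the tuple $(\phi(b_{ij}))$ is uniformly
distributed on the $s$-tuples that span $E$. Their number is
\[
\prod_{j=0}^{\kappa-1}(q^s-q^j)\geq
q^{\kappa s}\Bigl(1-\sum_{j\geq1}q^{-j}\Bigr)\geq\tfrac12q^{\kappa s}.
\]
The zero tuple is not among them. By Lemma~\ref{lem:window}(b), the
window survives with probability at most $2q^{-s-r}$. By
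(\ref{eq:windows}), the probability that some window survives is less
than $\binom{ln}{s}q^{-r}\leq1$. Hence $V^\perp$ is MDS for some basis.
\end{proof}

For $0<\varepsilon<1$ put
$q_\varepsilon=(\e(2+1/\varepsilon))^{1/\varepsilon}$.

\begin{corollary}\label{cor:classical}
If $q\geq q_\varepsilon$, $n\leq q+1$ and
$1\leq\gamma<k\leq(1-\varepsilon)n$, then there is an $(n,k,\gamma)_q$
MDS convolutional code.
\end{corollary}

\begin{proof}
With $r=n-k\geq\varepsilon n$ we have $m<(r+\gamma)/r<1/\varepsilon$.
Therefore
\begin{equation}\label{eq:eps}
\binom{(m+2)n}{r+\gamma}\leq\binom{(m+2)n}{n}\leq(\e(m+2))^n
\leq q^{\varepsilon n}\leq q^r ,
\end{equation}
and Theorem~\ref{thm:classical} applies.
\end{proof}

\begin{remark}
Consider any $(n,n-r,\gamma)$ MDS code with $r+\gamma<n$. Its constant
words are defined by at most $r+\gamma$ checks and have minimum weight at
least $r+\gamma+1$. They therefore form an MDS block code of length $n$.
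So in this range the lengths $q+1$ here and $q^2+1$ in the next section
can be exceeded only where MDS block codes exceed them.
\end{remark}

\section{New Quantum MDS-Convolutional Codes}\label{V}

In this section $F=F_Q$ and $q\geq4$. Let $W$ be an $[n,s]$ MDS code
whose hull $A$ has dimension $h$, where $s+h<n$. Fix a complement $U$ of
$A$ in $W$. It is a nondegenerate Hermitian space of dimension
$\rho=s-h$. Let $\nu_1,\ldots,\nu_g\geq1$ satisfy $\sum_i(\nu_i+1)=\rho$,
and fix $c_{ij}\in F_Q^*$ such that
\begin{equation}\label{eq:norms}
\sum_{j=0}^{\nu_i}c_{ij}^{\,q+1}=0\qquad(1\leq i\leq g).
\end{equation}
This is possible because the norm maps onto $F_q^*$, and for $q\geq3$
zero is a sum of any number, at least two, of elements of $F_q^*$.

For an orthonormal basis $u=(u_{ij})$ of $U$, let $V(u)$ be the split
code with the $g$ rows $\sum_jc_{ij}u_{ij}D^j$ and with $h$ constant rows
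forming a basis of $A$. It has dimension $r=g+h$.

\begin{lemma}\label{lem:selforth}
We have $V(u)\subseteq V(u)^\perp$. If $V(u)^\perp$ is MDS, then $V(u)$
defines an $[(n,n-2r,m;s-r,s+1)]_q$ quantum MDS code.
\end{lemma}

\begin{proof}
Distinct vectors of the chosen basis of $W$ are orthogonal, and those in
$A$ are isotropic. So the product of a row with a shift of a row
vanishes, except possibly for a nonconstant row with itself, unshifted.
That product vanishes by (\ref{eq:norms}). Now apply
Lemma~\ref{lem:quantum}.
\end{proof}

We begin with a case in which every orthonormal basis works. MDS codes of
length $q^2+1$ with Gram matrix of rank four are known from
entanglement-assisted coding \cite{CHFC}. We construct them directly,
since we need to know that the hull contains a large MDS code.

\begin{theorem}\label{thm:two}
Let $q+3\leq d\leq2q-2$ and $d\not\equiv q\pmod2$. Then there is an
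explicit $[(q^2+1,q^2-2d+7,1;2,d)]_q$ quantum MDS code.
\end{theorem}

\begin{proof}
The hypothesis implies $q\geq5$. Identify $\PP_{3q-2}$ with its
evaluation code on $F_Q\cup\{\infty\}$, all multipliers being $1$. The
sum $\sum_{x\in F_Q}x^{i+qj}$ equals $-1$ if $i+qj$ is a positive
multiple of $Q-1$, and $0$ otherwise. For $0\leq i,j\leq3q-3$, the first
case occurs exactly when $(i,j)$ is one of
\[
(q-1,q-1),\quad(2q-1,q-2),\quad(q-2,2q-1),\quad(2q-2,2q-2),\quad
(3q-3,3q-3).
\]
The point $\infty$ cancels the last of these entries. Hence the form has
rank $4$, and its radical $R$ is spanned by the $x^{a+qb}$ with
$0\leq a\leq q-3$ and $0\leq b\leq2$.

Put $s=d-1$ and $\sigma=(3q-2-s)/2$, an integer with
$0\leq\sigma\leq q-2$. Let $\pi$ be a monic irreducible quadratic over
$F_Q$. Then $W=\pi^\sigma\PP_s\subseteq\PP_{3q-2}$ is a GRS code of
dimension $s$.

We claim that $W+R=\PP_{3q-2}$. This may be checked over $F_{Q^2}$, where
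$\pi=YZ$ with $Y,Z$ distinct monic linear polynomials. The products
$B_i=Y^iZ^{3q-3-i}$ form a basis of $\PP_{3q-2}$. The pair $Y,Z$ has the
same span as $1,x$, and the pair $Y^q,Z^q$ has the same span as $1,x^q$.
So $R$ is spanned by the $B_{a+qb}$ with $a,b$ as above, that is, by the
$B_i$ with $i\notin\{q-2,q-1,2q-2,2q-1\}$. The space $W$ is spanned by
the $B_i$ with $\sigma\leq i\leq3q-3-\sigma$, and these include the four
missing ones. The claim follows.

Thus the hull of $W$ is $A=W\cap R$, of dimension $h=s-4$, and
$s+h\leq4q-10<q^2+1$. Since $\pi^q$ is a combination of $1,x^q,x^{2q}$,
the hull contains $\pi^q\PP_{q-2}$, which is a GRS code of dimension
$q-2$. Hence $A^\perp$ has minimum distance at least $q-1$.

Take $g=2$, $\nu_1=\nu_2=1$ and any orthonormal basis $u$. By
Lemma~\ref{lem:split}(c), a word of $V(u)^\perp$ with at least two
nonzero frames has weight at least $2q-2\geq s+1$. Together with
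Lemma~\ref{lem:split}(b), this shows that $V(u)^\perp$ is MDS.
Lemma~\ref{lem:selforth} applies with $r=s-2=d-3$.
\end{proof}

\begin{example}
For $q=8$ we obtain $[(65,49,1;2,11)]_8$ and $[(65,45,1;2,13)]_8$, while
the distance in \cite{LG} is $7$. For $q=16$ the family ends with
$[(257,205,1;2,29)]_{16}$, while the largest distance in \cite{LG} is
$15$.
\end{example}

To reach distances of order $q^2$ we choose $u$ uniformly at random. We
say that $u$ \emph{fails} if $V(u)^\perp$ is not MDS. Put $\chi_1=5$ and
$\chi_m=(m+2)^2$ for $m\geq2$.

\begin{lemma}\label{lem:random}
A window can survive only if all its frames lie in $A^\perp$. In that
case it survives with probability at most
$\frac{Q}{Q-1}\,q^{\chi_m}Q^{-\rho-g}$. Consequently
\begin{equation}\label{eq:fail}
\Pr[u\text{ fails}]\leq\frac{Q}{(Q-1)^2}\binom{(m+2)n}{s}\,
q^{\chi_m+2h-2g}.
\end{equation}
\end{lemma}

\begin{proof}
For the constant rows, (\ref{eq:survive}) says that $\phi(A)=0$. This is
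the first assertion. Assume that it holds, so that $E=\phi(U)$. Choose a
basis $f_0,\ldots,f_{\kappa-1}$ of $E$. There are linearly independent
vectors $z_0,\ldots,z_{\kappa-1}\in U$ with
$\phi(b)=\sum_t\langle b,z_t\rangle f_t$ for all $b\in U$.

Write $u_{ij}=Tu^0_{ij}$, where $u^0$ is a fixed orthonormal basis and
$T$ is uniform in the unitary group of $U$. Then
$\langle u_{ij},z_t\rangle=\langle u_{ij}^0,T^{-1}z_t\rangle$. So the
tuple $y=(c_{ij}\phi(u_{ij}))\in E^\rho$ determines, and is determined
by, the tuple $(T^{-1}z_t)_t$. The latter is uniform on an orbit. By
Lemma~\ref{lem:orbit}, each value of $y$ has probability at most
\[
\frac{Q}{Q-1}\,q^{\kappa^2}Q^{-\kappa\rho}.
\]
Also $y\neq0$. By Lemma~\ref{lem:window}(b), the window cannot survive if
$\kappa=1$. Otherwise it survives with probability at most
$\frac{Q}{Q-1}q^{\kappa^2}Q^{-\rho-g}$. Since $\kappa\leq m+2$, this
proves the bound unless $m=1$ and $\kappa=3$.

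In that case $\rho=2g$ and we take $f_t=D^t$. Put
$\alpha_t=(\langle u_{i0},z_t\rangle)_i$ and
$\beta_t=(\langle u_{i1},z_t\rangle)_i$, which are vectors in $F_Q^g$.
The equations (\ref{eq:survive}) say that $\beta_0=0$, and they determine
$\beta_1,\beta_2$ from $\alpha_0,\alpha_1$. As $z_0\neq0$, we then have
$\alpha_0\neq0$. Orthonormality of $u$ gives
\[
\langle\alpha_t,\alpha_0\rangle
=\langle\alpha_t,\alpha_0\rangle+\langle\beta_t,\beta_0\rangle
=\langle z_0,z_t\rangle\qquad(t=1,2),
\]
and the right side does not depend on $u$. So at most $Q^{3g-2}$
solutions can occur as values of $y$, in place of the $Q^{3g}$ allowed by
Lemma~\ref{lem:window}(b). This replaces $q^9$ by $q^5$.

Finally, (\ref{eq:fail}) follows from Lemma~\ref{lem:window}(a), the
count (\ref{eq:windows}) and the equality $s-\rho=h$.
\end{proof}

By (\ref{eq:necessary}), the next codes have the highest rate of any pure
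linear unit-memory code with the same $n$ and $d$.

\begin{theorem}\label{thm:range}
Let $q\geq4$ and $2\lfloor d/2\rfloor<n\leq q^2+1$. A quantum MDS code
with parameters
\begin{equation}\label{eq:best}
[(n,\ n-2\lfloor d/2\rfloor,\ 1;\ \lfloor(d-1)/2\rfloor,\ d)]_q
\end{equation}
exists in each of the following cases:

(a) $d\geq3\e n/q+6\ln q+2$;

(b) $q\geq8$, $n=q^2+1$, and $d$ is the largest odd integer not exceeding
$n$.
\end{theorem}

\begin{proof}
Write $s=d-1=2g+h$ with $h\in\{0,1\}$. Then $s+h=2\lfloor d/2\rfloor<n$.
By Lemma~\ref{lem:hull} there is an $[n,s]$ GRS code $W$ with hull of
dimension $h$. Take $\nu_1=\cdots=\nu_g=1$. If $u$ does not fail,
Lemma~\ref{lem:selforth} gives the parameters (\ref{eq:best}). By
(\ref{eq:fail}),
\begin{equation}\label{eq:unit}
\Pr[u\text{ fails}]\leq\frac{Q}{(Q-1)^2}\binom{3n}{s}q^{5+3h-s}
\leq2q^6\Bigl(\frac{3\e n}{qs}\Bigr)^{s}
\leq2q^6\exp\Bigl(\frac{3\e n}{q}-s\Bigr),
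\end{equation}
where the last step uses $(x/s)^s\leq\e^{x-s}$. In case (a) this is at
most $2/\e<1$.

In case (b) we have $h=0$ and
$\binom{3n}{s}\leq\binom{3n}{n}\leq(27/4)^n$. For $q=8$ we have $n=65$
and $s=64$, and the first bound in (\ref{eq:unit}) is at most
$\frac{64}{63^2}\,8^6\,(27/32)^{65}<0.1$. For $q\geq9$ we use $s\geq n-2$
and obtain at most $q^7(3/4)^{q^2}<1$.
\end{proof}

\begin{example}
Part (b) gives the codes $[(65,1,1;32,65)]_8$ and
$[(122,2,1;60,121)]_{11}$. For $q=16$ and $n=257$, part (a) gives every
distance from $150$ to $257$, for instance $[(257,107,1;75,151)]_{16}$.
At this length, Hermitian self-orthogonal GRS codes reach distance $17$,
and the additive block codes of \cite[Theorem 1.1]{McG} reach $87$.
\end{example}

We now prove the main result. The delicate range is where $d$ and $n/q$
are both of order $q$. There (\ref{eq:unit}) can be too weak, and we
reduce the number of relevant windows by using a larger hull.

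\begin{theorem}\label{thm:main}
There is an absolute constant $q_0$ with the following property. Let
$q\geq q_0$ be a prime power, $n\leq q^2+1$ and $d\geq5$. A unit-memory
quantum MDS code of frame size $n$ and free distance $d$ exists if and
only if $2\lfloor d/2\rfloor<n$. Outside the range $q/4<d-1<9n/q$, it can
be chosen with parameters (\ref{eq:best}).
\end{theorem}

\begin{proof}
The condition is necessary by (\ref{eq:necessary}). For the existence put
$s=d-1\geq4$. We distinguish five cases, which together cover all $n$ and
$s$. In each of them ``$q$ large'' refers to a bound independent of $n$
and $s$. Cases 1--3 use the code $W$ and the numbers $g,h$ from the proof
of Theorem~\ref{thm:range}.

\smallskip
\emph{Case 1: $s>q/4$ and $s\geq9n/q$.} Here
$s-3\e n/q\geq(1-\e/3)q/4$, so Theorem~\ref{thm:range}(a) applies for
large $q$.

\smallskip
\emph{Case 2: $n<2s$ and $s\geq7$.} For $q\geq6\e$, the bound
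(\ref{eq:unit}) is at most $2q^6(6\e/q)^s\leq2(6\e)^7/q$. This is less
than $1$ for large $q$.

\smallskip
\emph{Case 3: $n<2s$ and $s\leq6$.} If $u$ fails, then $V(u)^\perp$ has a
word of weight at most $s\leq2g+1$ with at least two nonzero frames. Its
first or its last nonzero frame $v$ has weight at most $g$. By
Lemma~\ref{lem:split}(c), $v$ lies in $A^\perp$ and is orthogonal to all
$u_{i1}$ or to all $u_{i0}$.

Fix a nonzero $v\in A^\perp$ of weight at most $g$. As $v\notin W^\perp$,
there is a nonzero $z\in U$ with $\langle b,v\rangle=\langle b,z\rangle$
for $b\in U$. By Lemma~\ref{lem:orbit}, the vector
$(\langle u_{ij},z\rangle)$ is uniform on a set of at least
$(1-1/Q)q^{4g-1}$ vectors. At most $2Q^g$ of them vanish in all positions
$(i,0)$ or in all positions $(i,1)$. Summing over $v$ up to scalars, we
get
\[
\Pr[u\text{ fails}]\leq\binom ng\frac{Q^g}{Q-1}\cdot
\frac{2Q^g}{(1-1/Q)q^{4g-1}}=\binom ng\frac{2q^3}{(Q-1)^2}.
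\]
Since $n\leq11$, this is less than $1$ for large $q$.

\smallskip
For the last two cases fix $\omega\in F_Q\setminus F_q$, and write the
elements of $F_Q$ as $x=a+b\omega$ with $a,b\in F_q$. Both $x$ and $x^q$
are linear in $(a,b)$. Put $n_0=\min\{n,Q\}$ and
$\tau=\lceil n_0/q\rceil\leq q$.

\smallskip
\emph{Case 4: $n\geq2s$ and $s\leq q/4$.} Here a self-orthogonal GRS code
is available. For $n\leq Q$ the argument is essentially that of
\cite{JLLX,DZG}.

Divide $n_0$ into $\tau$ parts that are as equal as possible. Each part
lies between $2s$ and $q$: this is clear for $\tau=1$, and otherwise
$n_0/\tau>q/2\geq2s$. Assign a different $b\in F_q$ to each part, take a
set $S\subseteq F_q$ of that size, and use the points $a+b\omega$,
$a\in S$, with norms $\lambda_S(a)$. By (\ref{eq:lagrange}), each part
contributes zero to (\ref{eq:form}).

If $n=Q+1$, add the point $\infty$ with norm $1$. On the line $b=0$ use
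instead the norms $\pi(a)$, where $\pi\in F_q[x]$ is monic and
irreducible of degree $q+1-2s\geq2$. The sum $\sum_{a\in F_q}\pi(a)a^j$
is $0$ for $j<2s-2$ and $-1$ for $j=2s-2$. So the form (\ref{eq:form})
again vanishes.

Put $r=\lceil s/2\rceil$ and $\gamma=\lfloor s/2\rfloor\geq2$. Let
$\pi_0,\pi_1$ be distinct monic irreducible polynomials over $F_Q$ of
degrees $\gamma$ and $r$. Then $\PP_s=\pi_0\PP_r\oplus\pi_1\PP_\gamma$,
and both summands give GRS codes. Let the $b_{i0}$, $i\leq r$, be a basis
of the first, and let the $b_{i1}$, $i\leq\gamma$, be a basis of the
second. The split code is self-orthogonal. By Lemma~\ref{lem:split}(c), a
word of its dual with at least two nonzero frames has weight at least
$(\gamma+1)+(r+1)>s$. Lemmas~\ref{lem:split} and \ref{lem:quantum} give
(\ref{eq:best}).

\smallskip
\emph{Case 5: $q/4<s<9n/q$.} For large $q$ we have
\[
n>q^2/36,\qquad s\leq9q,\qquad n/q\leq5s,\qquad 2s<n .
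\]

We first construct a code with a large hull. Put
$\sigma=\lceil n_0/\tau\rceil$. Since $\tau>q/36$ and $n_0>(\tau-1)q$, we
have $q-35\leq\sigma\leq q$. Take four disjoint sets
$T_1,\ldots,T_4\subseteq F_q$ of total size $\tau$, each of size
$\lfloor\tau/4\rfloor$ or $\lceil\tau/4\rceil$. Take also sets
$S_1,\ldots,S_4\subseteq F_q$, each of size $\sigma-1$ or $\sigma$. Use
the points $a+b\omega$ with $(a,b)\in S_k\times T_k$, and give them the
norms $\lambda_{S_k}(a)\lambda_{T_k}(b)$.

If the $S_k$ are enlarged one at a time, the number of points goes from
$\tau(\sigma-1)<n_0$ to $\tau\sigma\geq n_0$ in steps of at most
$\lceil\tau/4\rceil$. We may therefore assume that it differs from $n$ by
at most $\tau/8+2$.

By (\ref{eq:lagrange}), the sum over $S_k\times T_k$ with these norms
annihilates every polynomial in $a,b$ of total degree at most
$|S_k|+|T_k|-3$. This bound is at least $q-39+\lfloor\tau/4\rfloor$. Any
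$i<s$ can be written as $i=i_0+qi_1$ with $0\leq i_0\leq q-1$ and
$0\leq i_1\leq8$. So the function $x^ix^{qj}=x^{i_0}(x^q)^{i_1+j}$ is a
polynomial in $a,b$ of total degree at most $q+7+j$. It follows that
$x^j$ lies in the radical of (\ref{eq:form}) for
$0\leq j\leq\lfloor\tau/4\rfloor-46$. These exponents are less than $s$,
because $\tau/4\leq q/4<s$. Hence the corank is at least $\tau/4-46$.

Now add or delete points until there are exactly $n$. Since $\tau>s/9-1$,
the corank is still at least $\tau/8-48\geq s/72-49$. By
Lemma~\ref{lem:hull}, for large $q$ there is an $[n,s]$ GRS code $W$
whose hull $A$ has dimension $h$, where
\[
h\equiv s\pmod2,\qquad s/100\leq h\leq s/100+2\leq s/6 .
\]
Take $g=(s-h)/2$ and $\nu_1=\cdots=\nu_g=1$.

Next we count cosets. For $0\leq w\leq s$, let $M_w$ be the number of
cosets of $W^\perp$ in $A^\perp$ that contain a word of weight $w$.
Clearly $M_w\leq Q^{s-h}$. For a set $J$ of $w$ coordinates, the number
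of words of $A^\perp$ supported in $J$ is
\[
Q^{w-\dim A|_J}=Q^{w-h}\,|\{a\in A:a|_J=0\}| .
\]
A nonzero $a\in A$ has fewer than $s$ zeros, so it vanishes on at most
$2^s$ sets $J$. Summing over $J$ gives
$M_w\leq\binom nwQ^{w-h}+2^sQ^w$. Moreover
$\binom nw\leq q^w(n/q)^w/w!\leq q^w\e^{5s}$. Combining the two bounds on
$M_w$, we obtain
\[
M_w\leq\e^{6s}q^{2w+\psi(w)},\qquad
\psi(w)=\max\bigl\{0,\ \min\{w,2s-2w\}-2h\bigr\}.
\]
Let $w_0+w_1+w_2\leq s$. If at least two of the $\psi(w_t)$ are positive,
their sum is at most $s-4h$. Otherwise it is at most $2s/3-2h\leq s-4h$.
Hence the windows with frames in $A^\perp$ give at most
$(s+1)^3\e^{18s}q^{3s-4h}$ triples of cosets.

By Lemma~\ref{lem:random}, each triple survives with probability at most
$2q^5Q^{-3g}=2q^{5-3s+3h}$. Therefore
\[
\Pr[u\text{ fails}]\leq2(s+1)^3\e^{18s}q^{5-h}.
\]
Since $h\geq s/100$ and $s>q/4$, this is less than $1$ for large $q$.
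Lemma~\ref{lem:selforth} now gives an $[(n,n-s-h,1;g,d)]_q$ quantum MDS
code.
\end{proof}

\begin{remark}
The constant $q_0$ is effective, but the value given by Case 5 is very
large and we have not tried to reduce it. The codes of that case attain
the Singleton bound, but they have about $d/100$ fewer logical qudits per
frame than (\ref{eq:best}), and a correspondingly smaller degree.
\end{remark}

With unit memory, a distance close to $n$ forces a rate close to zero.
Larger memory removes this restriction.

\begin{theorem}\label{thm:multi}
Let $q\geq4$, $1\leq r\leq\gamma$ and $r+\gamma<n\leq q^2+1$. Put
$m=\lceil\gamma/r\rceil$. If
$\binom{(m+2)n}{r+\gamma}\leq q^{2r-(m+2)^2}$, then there is an
$[(n,n-2r,m;\gamma,r+\gamma+1)]_q$ quantum MDS code. The inequality holds
whenever $q\geq q_\varepsilon$ and
$r\geq\max\{\varepsilon n,(2+1/\varepsilon)^2\}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:hull} there is an $[n,r+\gamma]$ GRS code with $h=0$.
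Take $g=r$ and let the $\nu_i$ be as equal as possible, so that
$1\leq\nu_i\leq m$. By (\ref{eq:fail}), $u$ fails with probability at
most $Q/(Q-1)^2<1$, and Lemma~\ref{lem:selforth} applies. For the last
assertion, $m<1/\varepsilon$ gives $(m+2)^2\leq r$, and (\ref{eq:eps})
bounds the binomial coefficient by $q^r$.
\end{proof}

\begin{example}
Let $q=64$, $n=4097$, $r=1365$ and $\gamma=2730$, so that $m=2$. Then
$\binom{4n}{4095}\leq(4\e)^n<2^{14340}<64^{2714}$. Hence there is a
$[(4097,1367,2;2730,4096)]_{64}$ quantum MDS code. Its rate exceeds $1/3$
and its free distance is $n-1$.
\end{example}

\section{Summary}\label{VI}

Splitting an orthogonal basis of a GRS code gives linear quantum MDS
convolutional codes of frame size $q^2+1$ whose free distance reaches
$q^2$ or $q^2+1$ for every $q\geq8$. For large $q$, all frame sizes up to
$q^2+1$ and all admissible distances $d\geq5$ occur with unit memory. The
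method also gives multi-memory quantum codes, classical codes of length
$q+1$ and large degree, and an explicit family of degree two with
distance about $2q$. It remains open to find explicit linear codes with
distance of order $q^2$, to determine the least degree for a given
distance, and to reach the rate (\ref{eq:best}) throughout the range of
Case 5.

\begin{thebibliography}{99}

\bibitem{Aly}
S. A. Aly, M. Grassl, A. Klappenecker, M. R\"otteler and P. K. Sarvepalli.
Quantum convolutional BCH codes. e-print arXiv:quant-ph/0703113.

\bibitem{AKS}
S. A. Aly, A. Klappenecker and P. K. Sarvepalli.
Quantum convolutional codes derived from Reed-Solomon and Reed-Muller
codes. e-print arXiv:quant-ph/0701037.

\bibitem{Ball}
S. Ball. Some constructions of quantum MDS codes.
{\em Des. Codes Cryptogr.}, 89:811--821, 2021.

\bibitem{CMTQP}
C. Carlet, S. Mesnager, C. Tang, Y. Qi and R. Pellikaan.
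Linear codes over $F_q$ are equivalent to LCD codes for $q>3$.
{\em IEEE Trans. Inform. Theory}, 64(4):3010--3017, 2018.

\bibitem{CX}
C. H. Chan and M. Xiong.
Construction of unit-memory MDS convolutional codes.
e-print arXiv:1511.07233.

\bibitem{Chen}
H. Chen. New MDS entanglement-assisted quantum codes from MDS Hermitian
self-orthogonal codes. e-print arXiv:2206.13995.

\bibitem{CHFC}
J. Chen, Y. Huang, C. Feng and R. Chen.
Entanglement-assisted quantum MDS codes constructed from negacyclic codes.
{\em Quantum Inf. Process.}, 16:303, 2017.

\bibitem{DZG}
B. Ding, T. Zhang and G. Ge.
New constructions of quantum MDS convolutional codes derived from
generalized Reed-Solomon codes. e-print arXiv:1511.01616.

\bibitem{FGG}
G. D. Forney Jr., M. Grassl and S. Guha.
Convolutional and tail-biting quantum error-correcting codes.
{\em IEEE Trans. Inform. Theory}, 53(3):865--880, 2007.

\bibitem{H1}
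T. Hurley. Convolutional codes from unit schemes.
e-print arXiv:1412.1695.

\bibitem{H2}
T. Hurley. Linear block and convolutional MDS codes to required rate,
distance and type. e-print arXiv:2109.06721.

\bibitem{JLLX}
L. Jin, S. Ling, J. Luo and C. Xing.
Application of classical Hermitian self-orthogonal MDS codes to quantum
MDS codes. {\em IEEE Trans. Inform. Theory}, 56(9):4735--4740, 2010.

\bibitem{LG}
G. G. La Guardia. On classical and quantum MDS-convolutional BCH codes.
{\em IEEE Trans. Inform. Theory}, 60(1):304--312, 2014.

\bibitem{LGneg}
G. G. La Guardia. On negacyclic MDS-convolutional codes.
{\em Linear Algebra Appl.}, 448:85--96, 2014.

\bibitem{McG}
G. McGuire. Quantum MDS codes with $d>q+1$. e-print arXiv:2612.17724.

\bibitem{OT}
H. Ollivier and J.-P. Tillich. Description of a quantum convolutional
code. {\em Phys. Rev. Lett.}, 91(17):177902, 2003.

\bibitem{Piret}
Ph. Piret. {\em Convolutional Codes: An Algebraic Approach}.
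MIT Press, 1988.

\bibitem{RS}
J. Rosenthal and R. Smarandache.
Maximum distance separable convolutional codes.
{\em Appl. Algebra Engrg. Comm. Comput.}, 10:15--32, 1999.

\bibitem{SGR}
R. Smarandache, H. Gluesing-Luerssen and J. Rosenthal.
Constructions of MDS-convolutional codes.
{\em IEEE Trans. Inform. Theory}, 47(5):2045--2049, 2001.

\bibitem{Taylor}
D. E. Taylor. {\em The Geometry of the Classical Groups}.
Heldermann, 1992.

\bibitem{ZCL}
G. Zhang, B. Chen and L. Li.
A construction of MDS quantum convolutional codes.
{\em Internat. J. Theoret. Phys.}, 54(9):3182--3194, 2015.

\end{thebibliography}
\end{document}
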